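\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Higher moments of parabolic diffeomorphisms]{Higher moments of parabolic diffeomorphisms: transversality and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $m$-moment of a parabolic germ $f$ records the differences of the sectorial solutions of the equation $H\circ f-H=z^m$. Resman proved that, in the simplest formal class, the $1$-moment takes all possible values inside each analytic class. She asked about the higher moments and their relative position.

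We answer these questions in every formal class. Any finite family of moments can be prescribed simultaneously inside any analytic class, whereas any infinite family of moments determines the germ itself. We also characterize the families of right-hand sides whose moments can be prescribed, and we show that all moments can be read from $\varepsilon$-neighborhoods of orbits.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{one}

\subsection{Motivation}
After passing to an iterate and rescaling, a parabolic germ of infinite order takes the form
\begin{equation}\label{germ}
f(z)=z+z^{k+1}+O(z^{k+2}),\qquad k\geq 1.
\end{equation}
We write $\mathcal P_k$ for the set of analytic germs \eqref{germ}. The formal class of $f$ is described by $k$ and one complex number $\rho$. Its analytic class is described by the \'Ecalle--Voronin moduli \cite{ecalle,voronin}, which compare the sectorial solutions of the Abel equation $\Psi\circ f-\Psi=1$.

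Resman showed in \cite{formal} that the formal class is visible in the directed area of the $\varepsilon$-neighborhood of an orbit. In \cite{resman} she considered the model formal class $(k=1,\rho=0)$. There the principal part of the directed area solves, up to a factor, the case $m=1$ of the \emph{$m$-Abel equation}
\begin{equation}\label{mabel}
H(f(z))-H(z)=z^m.
\end{equation}
She called the differences of sectorial solutions of \eqref{mabel} the \emph{$m$-moment} of $f$. Her transversality theorem \cite[Theorem 4]{resman} states that each analytic class in the model formal class realizes all $1$-moments. She left open whether this persists for $m\geq2$, and how the classifications for different $m$ are related \cite[Sections 1.1 and 6]{resman}; see also \cite{thesis}. These problems are contained in the following question:

\smallskip
\emph{Which relations hold between the analytic class of a germ and its moments, and how many moments are needed to recognize the analytic class?}
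\smallskip

We show that there are no relations among finitely many of these objects, and that infinitely many moments, however sparse, determine the germ. The related problem of reading the analytic class from a single orbit was solved by Klime\v s, Marde\v si\'c, Radunovi\'c and Resman \cite{kmrr}, using theta functions of orbits. We know of no earlier result on the joint realization of moments.

The proof in \cite{resman} follows an idea of Loray \cite[A.6]{loray}. It produces, by the Ramis--Sibuya theorem, a right-hand side with the required moment, and then uses this right-hand side as the new coordinate. This leaves no freedom for a second equation. For several equations the problem is nonlinear, and we solve it by a Cauchy transform and a contraction. This general scheme is well established in realization problems; see, for example, Teyssier \cite{teyssier}. The additional ingredient here is a simultaneous solution of the linearized equations, without loss of domain, obtained by inverting a Casorati matrix along the orbits.

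\subsection{Definitions and main results}\label{onetwo}
We put $\N=\{1,2,\dots\}$. All changes of variables are analytic and tangent to the identity. The \emph{analytic class} of $f\in\mathcal P_k$ is the set of its conjugates $\varphi\circ f\circ\varphi^{-1}$.

The attracting and the repelling petals of $f$ overlap in $2k$ sets $W_1,\dots,W_{2k}$. We fix a Fatou coordinate $\Psi$ on each attracting petal, and let $s_j=\pm1$ be the sign of $\im\Psi$ near the origin in $W_j$. For $g\in\C\{z\}$, the \emph{cohomological equation}
\begin{equation}\label{coh}
H(f(z))-H(z)=g(z)
\end{equation}
has natural solutions $H_+$ on the attracting and $H_-$ on the repelling petals, recalled in Section~\ref{two}. On $W_j$, the difference $H_--H_+$ is an analytic function of $t=e^{2\pi i s_j\Psi}$ which vanishes at $t=0$. We denote this function by $M^f_j(g)$, and put
\[
M^f(g)=\big(M^f_1(g),\dots,M^f_{2k}(g)\big)\in\mathcal Z_k:=(t\,\C\{t\})^{2k}.
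\]
Adding a constant to $\Psi$ on one petal replaces $t$ by $bt$ and by $t/b$, $b\in\C^*$, in the two components belonging to that petal. Let $\mathcal M_k$ be the quotient of $\mathcal Z_k$ by the resulting action of $(\C^*)^k$.

\begin{definition}[Moments]
For $m\in\N$, the \emph{$m$-moment} $[f]_m\in\mathcal M_k$ is the class of $M^f(z^m)$. Two germs are \emph{$m$-conjugate} if they have the same $m$-moment.
\end{definition}

In the model formal class this is the definition of \cite{resman}, up to the sign of one component and with the constant terms normalized to zero. The $m$-moment vanishes if and only if \eqref{mabel} has a \emph{global solution}, that is, a solution in
\[
\mathcal L=z^{-k}\C\{z\}+\C\log z.
\]

\begin{theorem}[Joint transversality]\label{trans}
Let $f\in\mathcal P_k$, let $(\mathbf a_m)_{m\in\N}$ be any sequence in $\mathcal M_k$, and let $E\subset\N$ be finite. For every $p\geq2$ there is an analytic germ $\varphi(z)=z+O(z^p)$ such that $\tilde f=\varphi\circ f\circ\varphi^{-1}$ satisfies
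\[
[\tilde f]_m=\mathbf a_m\quad\Longleftrightarrow\quad m\in E.
\]
\end{theorem}

The case $k=1$, $\rho=0$, $E=\{1\}$ contains \cite[Theorem 4]{resman}. The finiteness of $E$ cannot be relaxed in any way.

\begin{theorem}[Rigidity]\label{rigid}
Let $f,\tilde f\in\mathcal P_k$. If $[f]_m=[\tilde f]_m$ for infinitely many $m$, then $f=\tilde f$. It suffices that, for one index $j$ and infinitely many $m$, there are $b_m\in\C^*$ with
\[
M^f_j(z^m)(t)=M^{\tilde f}_j(z^m)(b_mt).
\]
Moreover, for each $f$ and $j$, $M_j^f(z^m)\neq0$ for all large $m$.
\end{theorem}

Together, the two theorems describe the relative position of all the classifications.

\begin{corollary}[Finite versus infinite families of moments]\label{dich}
Let $\mathcal C\subset\mathcal P_k$ be an analytic class, let $f\in\mathcal P_k$ and let $E\subset\N$. Define $\Phi_E:\mathcal C\to(\mathcal M_k)^E$ by $\Phi_E(\tilde f)=([\tilde f]_m)_{m\in E}$. The following are equivalent:
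\begin{enumerate}
\item $E$ is finite;
\item $\Phi_E$ is surjective;
\item $\Phi_E$ is not injective;
\item some $\tilde f\in\mathcal C\setminus\{f\}$ is $m$-conjugate to $f$ exactly for $m\in E$;
\item for some germ in $\mathcal C$, equation \eqref{mabel} has a global solution exactly for $m\in E$.
\end{enumerate}
In particular, the $m$-moments with $m\in E$ determine the analytic class of a germ if and only if $E$ is infinite.
\end{corollary}

Theorem~\ref{trans} rests on a realization theorem for arbitrary right-hand sides. By Proposition~\ref{props} below, $M^f(g\circ\varphi)$ equals $M^{\tilde f}(g)$ for $\tilde f=\varphi\circ f\circ\varphi^{-1}$, computed in the Fatou coordinates $\Psi\circ\varphi^{-1}$.

\begin{theorem}[Simultaneous realization]\label{real}
Let $f\in\mathcal P_k$, $p\geq2$, and let $(g_l)_{l\in I}$ be a family in $\C\{z\}$. The map
\[
z+z^p\C\{z\}\longrightarrow(\mathcal Z_k)^I,\qquad \varphi\longmapsto\big(M^f(g_l\circ\varphi)\big)_{l\in I},
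\]
is surjective if and only if $I$ is finite and the derivatives $g_l'$ are linearly independent over $\C$.
\end{theorem}

Finally, the higher moments have the same geometric origin as the first. Let $S^f(z)_\varepsilon$ be the $\varepsilon$-neighborhood of the orbit $\{f^{\circ n}(z):n\geq0\}$, let $dA$ be the area element, and put
\[
A_g(z,\varepsilon)=\int_{S^f(z)_\varepsilon}g\,dA.
\]
For $g=\Id$ this is the directed area of \cite{resman}.

\begin{theorem}[Principal parts]\label{princ}
Let $f\in\mathcal P_k$ and $g\in z\C\{z\}$. For $z,z'$ in the same sufficiently small attracting petal,
\[
\lim_{\varepsilon\to0}\frac{A_g(z,\varepsilon)-A_g(z',\varepsilon)}{\pi\varepsilon^2}=H_+(z')-H_+(z).
\]
\end{theorem}

This extends \cite[Theorem 1]{resman}, apart from its explicit additive constants, to all formal classes and all $g$ vanishing at $0$.

Section~\ref{two} contains the basic properties of moments. Theorem~\ref{real} is proved in Section~\ref{three}, and Theorems~\ref{trans} and~\ref{rigid} in Section~\ref{four}. There we also give a negative answer to a further question of \cite{resman}, on germs with the same $1$-moment. Theorem~\ref{princ} is proved in Section~\ref{five}. Two standard auxiliary statements are proved in the Appendix.

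\section{Sectorial solutions of cohomological equations}\label{two}

\subsection{Fatou coordinates on intersections of petals}
In the variable $u=-1/(kz^k)$, the germ $f$ reads $u\mapsto u+1+O(|u|^{-1/k})$. For large $\Lambda$, we take as attracting petals the $k$ components of $\{z:|\arg(u-\Lambda)|<3\pi/4\}$, and as repelling petals those of $\{z:|\arg(-u-\Lambda)|<3\pi/4\}$. They are invariant under $f$ and $f^{-1}$ respectively, and cover a punctured neighborhood of $0$. The sets $W_j$ are the components of $\{z:|\im u|>\Lambda+|\re u|\}$, and $s_j$ is the sign of $\im u$ on $W_j$. Their numbering does not depend on $f$. We increase $\Lambda$ whenever necessary.

We use the following classical facts, see \cite[\S21]{iy}, \cite[\S10]{milnor}. On each attracting petal, the Abel equation has a univalent solution $\Psi$ with $\Psi\sim u$ as $z\to0$, unique up to an additive constant. Its image contains all large $w$ with $|\arg w|\leq2\pi/3$. The relation $\Psi\sim u$ holds on slightly wider sectors, so Cauchy's estimates give
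\begin{equation}\label{fatou}
\Psi'(z)\sim z^{-k-1},\qquad \Psi''(z)\sim-(k+1)z^{-k-2},\qquad z\to0.
\end{equation}

Let $\HH_R=\{w:\im w>R\}$. The next proposition parametrizes the orbits which tend to $0$ in both directions of time. Its proof is in the Appendix.

\begin{proposition}\label{horn}
For $R_0\geq1$ large, there are univalent maps $\zeta_j:\HH_{R_0}\to\C^*$, $1\leq j\leq 2k$, with pairwise disjoint images, such that:
\begin{enumerate}
\item $\zeta_j(w+s_j)=f(\zeta_j(w))$;
\item $|\zeta_j(w)|\asymp|w|^{-1/k}$ on $\HH_{R_0}$;
\item for $\re w$ bounded and $\im w$ large, $\zeta_j(w)\in W_j$, $\Psi(\zeta_j(w))=s_jw$ and $|\zeta_j'(w)|\asymp|w|^{-1-1/k}$;
\item as $n\to+\infty$, $\zeta_j(w+s_jn)$ tends to $0$ along the attracting direction of the petal containing $W_j$.
\end{enumerate}
\end{proposition}

In particular,
\begin{equation}\label{sum}
\sum_{n\in\Z}|\zeta_j(w+n)|^{k+1}\leq C(\im w)^{-1/k},\qquad w\in\HH_{R_0}.
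\end{equation}

\subsection{Moments as sums along orbits}
The construction of sectorial solutions below is that of \cite[A.6]{loray} and \cite[Proposition 1]{resman}, written for arbitrary $k$. For $P\in\mathcal L$, put $\Delta_fP=P\circ f-P\in\C\{z\}$. We have
\[
\Delta_f(z^n)=nz^{n+k}+\cdots\quad(n\neq0),\qquad\Delta_f(\log z)=z^k+\cdots.
\]
Hence, for each $g\in\C\{z\}$, there is $P\in\mathcal L$ such that
\[
\delta:=g-\Delta_fP=O(z^{k+1}),
\]
and $P$ is unique up to adding an element of $\C\{z\}$. The functions
\begin{equation}\label{sect}
H_+=P-\sum_{n\geq0}\delta\circ f^{\circ n},\qquad H_-=P+\sum_{n\geq1}\delta\circ f^{\circ(-n)}
\end{equation}
solve \eqref{coh} on the attracting and on the repelling petals. The series converge uniformly there, and their sums tend to $0$ at the origin. On $W_j$ we use the same branch of the logarithm in $H_+$ and $H_-$.

We identify a germ in $t\,\C\{t\}$ with a $1$-periodic function of $w$, by $t=e^{2\pi iw}$. Then
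\begin{equation}\label{moment}
M_j^f(g)(w)=\sum_{n\in\Z}\delta\big(\zeta_j(w+n)\big),\qquad\im w\text{ large}.
\end{equation}
By \eqref{sum}, this function tends to $0$ as $\im w\to\infty$, so it does define an element of $t\,\C\{t\}$. If $g=O(z^{k+1})$, we may take $P=0$ and $\delta=g$.

\begin{proposition}[Properties of moments]\label{props}\
\begin{enumerate}
\item $M^f(g)$ does not depend on $P$ and is linear in $g$.
\item $M^f(g)=0$ if and only if $g\in\Delta_f\mathcal L$.
\item Let $\tilde f=\varphi\circ f\circ\varphi^{-1}$, with Fatou coordinates $\Psi\circ\varphi^{-1}$. Then $M^{\tilde f}(g)=M^f(g\circ\varphi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $r\in\C\{z\}$, the sum of $\Delta_fr$ along an orbit which tends to $0$ in both directions telescopes to $r(0)-r(0)=0$. Linearity follows.

(2) If $g=\Delta_fP$, then $\delta=0$. Conversely, if $M^f(g)=0$, the functions $H_\pm-P$ glue to a bounded analytic function on a punctured disc, which extends to $0$.

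(3) The maps of Proposition~\ref{horn} for $\tilde f$ are $\varphi\circ\zeta_j$. Moreover, $P\circ\varphi\in\mathcal L$ and $(g-\Delta_{\tilde f}P)\circ\varphi=g\circ\varphi-\Delta_f(P\circ\varphi)$.
\end{proof}

\section{Simultaneous realization of moments}\label{three}

We first outline the proof of Theorem~\ref{real}. We look for $\varphi=\Id+\psi$, where $\psi$ is analytic on a disc with $2k$ slits. The slits lie on the curves $\im w=R$. The linearized problem has a right inverse whose norm grows polynomially in $R$. On the other hand, any fixed element of $\mathcal Z_k$ has size $O(e^{-2\pi R})$ on $\HH_R$. For large $R$, the nonlinear problem is therefore solved by a contraction.

\subsection{The linearized problem}
Fix $g_1,\dots,g_N\in\C\{z\}$ with linearly independent derivatives, and fix $p\geq k+1$. Let $D$ be a disc centered at $0$, of radius less than $1$, such that the $g_l$ are analytic near the closure of $2D$. Increase $R_0$ so that $\zeta_j(\HH_{R_0})\subset D$ for all $j$. In this section, $C$ and $d$ denote positive constants which may change from line to line and \emph{do not depend on $R$}.

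For $R>R_0$, let
\[
\sigma_R=\bigcup_{j=1}^{2k}\zeta_j\big([-1,N]+iR\big).
\]
Let $X_R$ be the Banach space of analytic functions $\psi$ on $D\setminus\sigma_R$ with
\[
\|\psi\|=\sup|\psi(z)|/|z|^p<\infty.
\]
Let $Y_R$ be the Banach space, with the supremum norm, of families $y=(y_{l,j})$, $1\leq l\leq N$, $1\leq j\leq2k$, of bounded analytic $1$-periodic functions on $\HH_R$ which tend to $0$ as $\im w\to\infty$.

If $\im w\neq R$, no point $\zeta_j(w+n)$ lies in $\sigma_R$. Thus, by \eqref{sum},
\[
(L\psi)_{l,j}(w)=\sum_{n\in\Z}(g_l'\psi)\big(\zeta_j(w+n)\big)
\]
defines a bounded operator $L:X_R\to Y_R$. The germ of $L\psi$ at $t=0$ is $(M^f(g_l'\psi))_l$.

We need a form of Casorati's classical criterion. Its proof is in the Appendix.

\begin{proposition}\label{caso}
Let $h$ be $f$ or $f^{-1}$, and let $u_1,\dots,u_N\in\C\{z\}$ be linearly independent over $\C$. Then $\det(u_l\circ h^{\circ n})_{1\leq l\leq N,\,0\leq n\leq N-1}\not\equiv0$.
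\end{proposition}

\begin{proposition}[A right inverse of polynomial growth]\label{inverse}
For all large $R$, there is a linear operator $K:Y_R\to X_R$ with $LK=\Id$ and $\|K\|\leq CR^d$.
\end{proposition}

\begin{proof}
Let $y\in Y_R$.

\emph{Step 1: a smooth solution.} Consider the matrix
\[
G_j(w)=\Big(g_l'\big(\zeta_j(w+n)\big)\Big)_{1\leq l\leq N,\ 0\leq n\leq N-1}.
\]
By Proposition~\ref{caso} for $h=f^{\circ s_j}$, its determinant is a nonzero analytic germ evaluated at $\zeta_j(w)$. This germ has finite order at $0$. By Proposition~\ref{horn}(2), for large $R$ we get $\|G_j(w)^{-1}\|\leq CR^d$ on the box $|\re w|<1$, $R<\im w<R+1$. On this box we can therefore solve
\begin{equation}\label{linsys}
\sum_{n=0}^{N-1}g_l'\big(\zeta_j(w+n)\big)\,c_{j,n}(w)=y_{l,j}(w),\qquad1\leq l\leq N.
\end{equation}
The $c_{j,n}$ are analytic, linear in $y$, and bounded by $CR^d\|y\|$.

Fix a smooth function $\beta$ with compact support in $(-1,1)$ and with $\sum_{q\in\Z}\beta(x+q)\equiv1$. Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. For $w\in\HH_R$, put
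\[
\mu_j(w)=\chi(\im w-R)\sum_{n=0}^{N-1}\beta(\re w-n)\,c_{j,n}(w-n),
\]
where a term is zero if one of its cutoff factors vanishes. By \eqref{linsys} at the points $w+q$, $q\in\Z$, and by periodicity of $y_{l,j}$,
\begin{equation}\label{smooth}
\sum_{n\in\Z}g_l'\big(\zeta_j(w+n)\big)\,\mu_j(w+n)=\chi(\im w-R)\,y_{l,j}(w),\qquad w\in\HH_R.
\end{equation}
The operator $\bar\partial$ acts only on the cutoff factors, so $|\mu_j|+|\bar\partial\mu_j|\leq CR^d\|y\|$.

\emph{Step 2: an analytic correction.} Define $\mu=\mu_j\circ\zeta_j^{-1}$ on $\zeta_j(\HH_R)$, for each $j$, and $\mu=0$ elsewhere. The function $\mu$ is smooth on $\C\setminus\sigma_R$. It is supported in the compact sets $\zeta_j([-1,N]+i[R,R+1])$, on which $|z|\geq C^{-1}R^{-1/k}$. Let $\nu=\bar\partial\mu$ on $\C\setminus\sigma_R$ and $\nu=0$ on $\sigma_R$. By Proposition~\ref{horn}(3),
\[
|\mu(z)|+|\nu(z)|\leq CR^d\|y\|\,|z|^p.
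\]
Put
\[
\theta(z)=\frac{z^p}{\pi}\int_D\frac{\nu(\xi)}{\xi^p(z-\xi)}\,dA(\xi).
\]
The integral is the Cauchy transform of a bounded function with compact support. Hence $\theta$ is continuous on the whole plane, $\bar\partial\theta=\nu$ in the sense of distributions, and $|\theta(z)|\leq CR^d\|y\|\,|z|^p$. Consequently, $K_0y:=\mu-\theta$ is analytic on $D\setminus\sigma_R$, and $K_0:Y_R\to X_R$ is a linear operator with $\|K_0\|\leq CR^d$.

\emph{Step 3: the error is exponentially small.} For $w\in\HH_{R_0}$, put
\[
\Theta(w)=\big(\chi(\im w-R)-1\big)\,y_{l,j}(w)-\sum_{n\in\Z}(g_l'\theta)\big(\zeta_j(w+n)\big),
\]
where the first term is zero for $\im w\leq R$. Since $\chi=1$ near $0$, the function $\Theta$ is continuous on $\HH_{R_0}$. On $\HH_R$, it equals $(LK_0y-y)_{l,j}$, by \eqref{smooth}. For $R_0<\im w<R$, it equals $\sum_n(g_l'K_0y)(\zeta_j(w+n))$, because $\mu$ vanishes at these points. Thus $\Theta$ is analytic off the line $\im w=R$. By Morera's theorem, it is analytic on all of $\HH_{R_0}$.

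Furthermore, $\Theta$ is $1$-periodic. By \eqref{sum}, it is bounded by $CR^d\|y\|$ and tends to $0$ as $\im w\to\infty$. The Schwarz lemma in the variable $t$ now gives
\[
\|LK_0y-y\|\leq CR^de^{-2\pi(R-R_0)}\|y\|.
\]
For large $R$, we obtain $\|LK_0-\Id\|\leq1/2$, and we take $K=K_0(LK_0)^{-1}$.
\end{proof}

\subsection{The nonlinear problem}
If $\psi\in X_R$ and $\|\psi\|<1$, then $z+\psi(z)\in2D$. We define
\[
\mathcal F(\psi)_{l,j}(w)=\sum_{n\in\Z}\big(g_l\circ(\Id+\psi)-g_l\big)\big(\zeta_j(w+n)\big).
\]
By Taylor expansion and \eqref{sum}, $\mathcal F$ is a holomorphic map from the unit ball of $X_R$ to $Y_R$. It has the form $\mathcal F=L+Q$, where $Q(0)=0$ and
\begin{equation}\label{quad}
\|Q(\psi_1)-Q(\psi_2)\|\leq C\max(\|\psi_1\|,\|\psi_2\|)\,\|\psi_1-\psi_2\|.
\end{equation}
The germ $\varphi=\Id+\psi$ at $0$ belongs to $z+z^p\C\{z\}$, and $g_l\circ\varphi-g_l=O(z^{k+1})$. By \eqref{moment}, the germ of $\mathcal F(\psi)$ at $t=0$ is
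\begin{equation}\label{Fgerm}
\big(M^f(g_l\circ\varphi)-M^f(g_l)\big)_{1\leq l\leq N}.
\end{equation}
Only the germ of $\varphi$ matters, so $\varphi$ need not be injective on the slit disc.

\begin{proof}[Proof of Theorem~\ref{real}]
\emph{Sufficiency.} We may assume $I=\{1,\dots,N\}$ and $p\geq k+1$. Let $a_1,\dots,a_N\in\mathcal Z_k$ and put $y_0=(a_l-M^f(g_l))_l$. Its components are fixed germs vanishing at $t=0$. So, for large $R$, we have $y_0\in Y_R$ and $\|y_0\|\leq Ce^{-2\pi R}$.

Consider the map $y\mapsto y_0-Q(Ky)$ on the ball $\|y\|\leq2\|y_0\|$. On this ball, $\|Ky\|\leq CR^de^{-2\pi R}$. By \eqref{quad}, the Lipschitz constant of the map is at most $CR^{2d}e^{-2\pi R}$. For large $R$, the map is therefore well defined, is a contraction with constant $1/2$, and preserves the ball. Its fixed point $y$ satisfies
\[
\mathcal F(Ky)=y+Q(Ky)=y_0.
\]
By \eqref{Fgerm}, the germ $\varphi=\Id+Ky$ satisfies $M^f(g_l\circ\varphi)=a_l$ for all $l$.

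\emph{Necessity.} If a nontrivial finite combination $\sum c_lg_l$ is a constant $c$, then $\sum c_lM^f(g_l\circ\varphi)=M^f(c)$ for every $\varphi$. The map is then not surjective.

Suppose that $I$ contains distinct elements $l_1,l_2,\dots$. Let $\mathcal G_n$ be the set of changes of variables which are analytic on $|z|<1/n$ and satisfy $|\varphi(z)|\leq2|z|$ there. Every $\varphi$ belongs to some $\mathcal G_n$. For $\varphi\in\mathcal G_n$, take $P\in\C[z^{-1}]+\C\log z$ in the definition of $M^f(g_{l_n}\circ\varphi)$. Then $\delta$ is analytic on a disc independent of $\varphi$. By \eqref{moment}, $M_1^f(g_{l_n}\circ\varphi)$ converges on a disc $|t|<r_n$ independent of $\varphi\in\mathcal G_n$. Choose $a_{l_n}$ whose first component has radius of convergence less than $r_n$, for every $n$. No $\varphi$ realizes these data.
\end{proof}

We shall also need to deform a solution.

\begin{proposition}[Deformations with fixed moments]\label{deform}
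Let $g_1,\dots,g_N$ have linearly independent derivatives, and let $p\geq k+1$.
\begin{enumerate}
\item The linear map $v\mapsto(M^f(g_l'v))_l$ from $z^p\C\{z\}$ to $(\mathcal Z_k)^N$ is surjective.
\item Let $\mathcal V$ be a finite-dimensional subspace of its kernel. There are a ball $B\subset\mathcal V$ centered at $0$ and germs $\varphi_v\in z+z^p\C\{z\}$, $v\in B$, such that
\[
\varphi_v=\Id+v+O(\|v\|^2),\qquad M^f(g_l\circ\varphi_v)=M^f(g_l),\quad1\leq l\leq N.
\]
The function $\varphi_v(z)$ is bounded and analytic in $(v,z)$ on the product of $B$ and a disc.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Any element of $(\mathcal Z_k)^N$ lies in $Y_R$ for large $R$, and we apply Proposition~\ref{inverse}.

(2) Choose $D$ so small that the elements of $\mathcal V$ are analytic near its closure, and fix a large $R$. Then $\mathcal V\subset\ker L\subset X_R$. At $(0,0)$, the partial derivatives of $(v,y)\mapsto\mathcal F(v+Ky)$ are $0$ in $v$ and the identity in $y$. The implicit function theorem gives a holomorphic solution $y(v)=O(\|v\|^2)$ of $\mathcal F(v+Ky)=0$. We put $\varphi_v=\Id+v+Ky(v)$. If $N=0$, we simply take $\varphi_v=\Id+v$.
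\end{proof}

\section{Relative position of the higher conjugacy classes}\label{four}

\subsection{Infinitely many moments}
For large $m$, the sum of $z^m$ along an orbit is governed by the point of the orbit farthest from the origin.

\begin{proposition}[The dominant point of an orbit]\label{dom}
Fix $j$ and write $\zeta=\zeta_j$. There are an open dense set $\Omega\subset\HH_{R_0}$ and a locally constant function $n_*:\Omega\to\Z$ with the following property. Put $z_*(w)=\zeta(w+n_*(w))$. For every bounded function $v$ on $\zeta(\HH_{R_0})$,
\[
\lim_{m\to\infty}z_*(w)^{-m}\sum_{n\in\Z}\zeta(w+n)^m\,v\big(\zeta(w+n)\big)=v\big(z_*(w)\big),
\]
locally uniformly on $\Omega$.
\end{proposition}

\begin{proof}
Let $n\neq n'$. The quotient $\zeta(w+n)/\zeta(w+n')$ tends to $1$ as $\im w\to\infty$, since the iterates of $f$ are tangent to the identity. It never equals $1$, since $\zeta$ is injective. So it is nonconstant, and the set where it has modulus $1$ is closed and nowhere dense.

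Also, $\zeta(w+n)\to0$ locally uniformly as $|n|\to\infty$. Hence the set $\Omega$ where $\max_n|\zeta(w+n)|$ is attained at a single index $n_*(w)$ is open and dense, and $n_*$ is locally constant. Near a point of $\Omega$, we have $|\zeta(w+n)/z_*(w)|\leq q<1$ for all $n\neq n_*(w)$. By \eqref{sum}, these terms contribute $O(q^{m-k-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Let $\zeta,\tilde\zeta$ be the maps with index $j$ from Proposition~\ref{horn} for $f,\tilde f$, with a common $R_0$. For $m\geq k+1$, the $j$-th components of the moments are
\[
F_m(w)=\sum_{n\in\Z}\zeta(w+n)^m,\qquad\tilde F_m(w)=\sum_{n\in\Z}\tilde\zeta(w+n)^m.
\]
They are all analytic on $\HH_{R_0}$. By Proposition~\ref{dom} with $v=1$,
\begin{equation}\label{root}
|F_m|^{1/m}\to|z_*|\ \text{ on }\Omega,\qquad|\tilde F_m|^{1/m}\to|\tilde z_*|\ \text{ on }\tilde\Omega,
\end{equation}
locally uniformly. In particular, $F_m\not\equiv0$ for large $m$, which is the last assertion.

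By assumption, $F_m(w)=\tilde F_m(w+c_m)$ for $m$ in an infinite set and some $c_m\in\C$. Exchanging the two germs if necessary, and passing to an infinite subset, we may assume $\im c_m\geq0$. By periodicity, we may assume $0\leq\re c_m<1$. The identity then holds on all of $\HH_{R_0}$.

By Proposition~\ref{horn}(2) and \eqref{sum},
\[
|\tilde F_m(w)|\leq\big(C(\im w)^{-1/k}\big)^{m-k}.
\]
If $\im c_m\to\infty$ along a subsequence, then $|F_m(w)|^{1/m}\to0$ along it, which contradicts \eqref{root}. So $(c_m)$ is bounded, and we may assume $c_m\to c$.

The set $\Omega\cap(\tilde\Omega-c)$ is open and nonempty. On a small disc in it, \eqref{root} gives $|\zeta(w+n_1)|=|\tilde\zeta(w+c+n_2)|$, with fixed integers $n_1,n_2$. By the open mapping theorem and analytic continuation,
\[
\zeta(w)=\lambda\,\tilde\zeta(w+c'),\qquad w\in\HH_{R_0},
\]
where $|\lambda|=1$ and $c'=c+n_2-n_1$. By Proposition~\ref{horn}(4), the points $\zeta(w+s_jn)$ and $\tilde\zeta(w+c'+s_jn)$ tend to $0$ along the same direction. Thus $\lambda=1$. Finally,
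\[
f(\zeta(w))=\zeta(w+s_j)=\tilde\zeta(w+c'+s_j)=\tilde f(\zeta(w)),
\]
and $f=\tilde f$.
\end{proof}

\subsection{Finitely many moments}
Theorem~\ref{real} gives the equalities required in Theorem~\ref{trans}. To exclude all other equalities, we construct one finite-dimensional deformation which preserves the $m$-moments for $m\in E$ and moves all the others.

\begin{proof}[Proof of Theorem~\ref{trans}]
We may assume $p\geq k+1$. Apply Theorem~\ref{real} to the germs $z^m$, $m\in E$. After conjugating $f$ by an element of $z+z^p\C\{z\}$, we may assume that $[f]_m=\mathbf a_m$ for $m\in E$. Put
\[
\mathcal K=\{v\in z^p\C\{z\}:M^f(z^{m-1}v)=0\text{ for all }m\in E\},
\]
and $T_mv=M_1^f(z^{m-1}v)$. For $m\notin E$, Proposition~\ref{deform}(1), applied to the exponents in $E\cup\{m\}$, shows that
\begin{equation}\label{onto}
T_m(\mathcal K)=t\,\C\{t\}.
\end{equation}

In particular, we can choose linearly independent $v_1,v_2\in\mathcal K$. Increase $R_0$ so that they are analytic and bounded on $\zeta_1(\HH_{R_0})$, and apply Proposition~\ref{dom} with $j=1$. The set $z_*(\Omega)$ is open, so there are $w_1,w_2\in\Omega$ such that the matrix $\big(v_i(z_*(w_{i'}))\big)_{i,i'}$ is invertible. This matrix is the limit of $\big(z_*(w_{i'})^{1-m}\,T_mv_i(w_{i'})\big)_{i,i'}$ as $m\to\infty$. Hence $T_mv_1$ and $T_mv_2$ are linearly independent for all large $m$.

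For each of the finitely many remaining $m\notin E$, use \eqref{onto} to choose two more elements of $\mathcal K$ with independent images under $T_m$. All the chosen elements span a finite-dimensional space $\mathcal V\subset\mathcal K$ such that
\[
\operatorname{rank}T_m|_{\mathcal V}\geq2\qquad\text{for every }m\notin E.
\]
Let $\varphi_v$, $v\in B\subset\mathcal V$, be given by Proposition~\ref{deform}(2), and put $f_v=\varphi_v\circ f\circ\varphi_v^{-1}$. Then $[f_v]_m=\mathbf a_m$ for all $m\in E$ and $v\in B$.

Fix $m\notin E$. By \eqref{moment}, applied to $\varphi_v(z)^m-z^m$, the Taylor coefficients in $t$ of $M_1^f(\varphi_v(z)^m)$ are holomorphic in $v$. Their differentials at $v=0$ are the coefficients of $mT_m$. So we can choose two coefficients, of orders $n_1$ and $n_2$, which define a map $\pi_m:B\to\C^2$ of rank $2$ at $0$.

If $[f_v]_m=\mathbf a_m$, then $\pi_m(v)=(\alpha_1b^{n_1},\alpha_2b^{n_2})$ for some $b\in\C^*$, where $\alpha_1,\alpha_2$ are the corresponding coefficients of a fixed representative of $\mathbf a_m$. These points lie on an algebraic curve in $\C^2$. Since $\pi_m$ is open near $0$, the preimage of this curve is a proper analytic subset of $B$, and has measure zero. Any $v\in B$ outside the union of these countably many sets gives the required germ $f_v$.
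\end{proof}

\begin{proof}[Proof of Corollary~\ref{dich}]
Let $E$ be finite. Theorem~\ref{trans}, applied to a representative of $\mathcal C$, gives (2). With $\mathbf a_m=[f]_m$ it gives (4), and with $\mathbf a_m=0$ it gives (5). Statement (3) follows from (4) for a germ $f\in\mathcal C$.

Let $E$ be infinite. Then (3) and (4) fail by the first assertion of Theorem~\ref{rigid}. By its last assertion, only finitely many moments of a germ vanish, so (2) and (5) fail too. The final statement follows from Theorem~\ref{rigid}, and from (2) applied to two different analytic classes.
\end{proof}

\subsection{Germs with the same $1$-moment}
Let $k=1$ and $f_0(z)=z/(1-z)$. By \cite[Proposition 10]{resman}, two germs $f,\tilde f$ in the analytic class of $f_0$ have the same $1$-moment if and only if $\tilde f=\varphi\circ f\circ\varphi^{-1}$ for some change of variables of the form
\begin{equation}\label{special}
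\varphi=\Id+r\circ f-r,\qquad r\in\C\{z\}.
\end{equation}
It is asked in \cite[Remark 2]{resman} whether this holds in the other analytic classes. By Proposition~\ref{props}, condition \eqref{special} is equivalent to $M^f(\varphi)=M^f(\Id)$. This is an equality in $\mathcal Z_1$, and it is stronger than equality in $\mathcal M_1$.

\begin{proposition}[Counterexamples]\label{counter}
Let $\mathcal C$ be an analytic class in the formal class of $f_0$, with $f_0\notin\mathcal C$. There are $f,\tilde f\in\mathcal C$ with the same $1$-moment such that no conjugacy between them has the form \eqref{special}.
\end{proposition}

\begin{proof}
By Theorem~\ref{real}, we can choose $f\in\mathcal C$ and its Fatou coordinate so that $M^f(\Id)=(t,t)$. By the same theorem, we can choose $\varphi$ with $M^f(\varphi)=(2t,t/2)$. Then $f$ and $\tilde f=\varphi\circ f\circ\varphi^{-1}$ have the same $1$-moment.

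Every conjugacy from $f$ to $\tilde f$ is of the form $\varphi\circ h$, where $h$ commutes with $f$. By uniqueness of Fatou coordinates, $\Psi\circ h=\Psi+\tau$ for some $\tau\in\C$. With $b=e^{2\pi i\tau}$, Proposition~\ref{props}(3) gives
\[
M_j^f(g\circ h)(t)=M_j^f(g)(b^{s_j}t),\qquad g\in\C\{z\}.
\]
We have $M^f(1)\neq0$. Otherwise the Abel equation would have a global solution $H$, with no logarithmic term in this formal class, and $-1/H$ would conjugate $f$ to $f_0$. Taking $g=1$, we conclude that $b$ is a root of unity. Taking $g=\varphi$, we get
\[
M^f(\varphi\circ h)=(2b^{s_1}t,\ b^{s_2}t/2)\neq(t,t).
\]
So $\varphi\circ h$ does not have the form \eqref{special}.
\end{proof}

\section{Principal parts for $\varepsilon$-neighborhoods of orbits}\label{five}

We use the decomposition of an $\varepsilon$-neighborhood into crescents from \cite{formal}. Comparing two orbits term by term allows us to avoid asymptotic expansions.

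\begin{proof}[Proof of Theorem~\ref{princ}]
Put $z_n=f^{\circ n}(z)$, $d_n=|z_{n+1}-z_n|$, and let $D_n=D(z_n,\varepsilon)$ be the open disc of radius $\varepsilon$ centered at $z_n$. We use primes for the corresponding objects for $z'$. For small $\varepsilon$, the disc $D_0$ is disjoint from the other discs. The mean value property then gives
\[
A_g(z,\varepsilon)-A_g(f(z),\varepsilon)=\pi\varepsilon^2g(z).
\]
In view of \eqref{coh}, we may therefore replace $z$ and $z'$ by any of their iterates.

\emph{Step 1: decomposition into crescents.} We may assume that the curve $\gamma(\tau)=\Psi^{-1}(\Psi(z)+\tau)$ is defined for all $\tau\geq0$. It passes through $z_n=\gamma(n)$. By \eqref{fatou}, as $\tau\to\infty$,
\[
\dot\gamma\sim\gamma^{k+1},\qquad\ddot\gamma/\dot\gamma\sim(k+1)\gamma^k\sim-\frac{k+1}{k\tau}.
\]
So the curvature $\kappa=|\im(\ddot\gamma/\dot\gamma)|/|\dot\gamma|$ is $o(\tau^{1/k})$, and the direction of $\dot\gamma$ has a limit. We may assume that this direction stays within $\pi/3$ of its limit. Then the length of any subarc is at most twice the distance between its endpoints.

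Let $n_\varepsilon=\lceil\varepsilon^{-k}\rceil$. On $[0,n_\varepsilon]$, we have $\kappa=o(1/\varepsilon)$ uniformly. Suppose that a subarc of $\gamma|_{[0,n_\varepsilon]}$ has both endpoints in a disc $D(x,\varepsilon)$. Then it lies in $D(x,5\varepsilon)$. Along it, the second derivative of $|\gamma-x|^2$ with respect to arc length is at least $2-10\varepsilon\kappa$, which is positive for small $\varepsilon$. So the subarc lies in $D(x,\varepsilon)$.

Consequently, for each $x$, the indices $n\leq n_\varepsilon$ with $x\in D_n$ form an interval. The crescents $D_n\setminus D_{n+1}$, $n<n_\varepsilon$, are therefore pairwise disjoint. The rest of $S^f(z)_\varepsilon$ lies in $\bigcup_{n\geq n_\varepsilon}D_n$, which is within distance $O(\varepsilon)$ of the origin. Since $g(0)=0$, it contributes $O(\varepsilon^3)$ to $A_g(z,\varepsilon)$.

The area of the $n$-th crescent is $\varepsilon^2\omega(d_n/\varepsilon)$, where
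\[
\omega(x)=\int_0^{\min(x,2)}\sqrt{4-s^2}\,ds.
\]
Note that $\omega(x)\leq\min(\pi,2x)$, $0\leq x\omega'(x)\leq2$, and $\omega(x)=\pi$ for $x\geq2$. We replace $g$ by $g(z_n)$ on the $n$-th crescent. The total error is $O(\varepsilon^2)\sum_n\min(\pi\varepsilon,2d_n)$, and this is $o(\varepsilon^2)$ because $\sum d_n<\infty$. Hence
\begin{equation}\label{cres}
\frac{A_g(z,\varepsilon)-A_g(z',\varepsilon)}{\varepsilon^2}=\sum_{n<n_\varepsilon}\Big(g(z_n)\,\omega\big(\tfrac{d_n}{\varepsilon}\big)-g(z_n')\,\omega\big(\tfrac{d_n'}{\varepsilon}\big)\Big)+o(1).
\end{equation}

\emph{Step 2: passage to the limit.} The difference $\Psi(z_n)-\Psi(z_n')$ does not depend on $n$. By \eqref{fatou}, $z_n-z_n'=O(n^{-1-1/k})$. Thus $z_n/z_n'=1+O(1/n)$ and, by \eqref{germ}, $d_n/d_n'=1+O(1/n)$. It follows that
\[
|\omega(d_n/\varepsilon)-\omega(d_n'/\varepsilon)|\leq2\,|\log(d_n/d_n')|=O(1/n).
\]
Since $g(z_n)=O(n^{-1/k})$, the $n$-th term in \eqref{cres} is $O(n^{-1-1/k})$, uniformly in $\varepsilon$. By dominated convergence and \eqref{coh}, the limit of \eqref{cres}, divided by $\pi$, equals
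\[
\sum_{n\geq0}\big(g(z_n)-g(z_n')\big)=H_+(z')-H_+(z)+\lim_{n\to\infty}\big(H_+(z_n)-H_+(z_n')\big).
\]
As $g(0)=0$, the function $P$ in \eqref{sect} has no term in $z^{-k}$, so $P'=O(z^{-k})$. Therefore $P(z_n)-P(z_n')=O(n^{-1/k})$. Since $H_+-P$ tends to $0$ at the origin, the last limit is zero.
\end{proof}

The same argument for $f^{-1}$ recovers $H_-+g$, up to a constant, on each repelling petal. The differences $H_--H_+$ are normalized by their vanishing at $t=0$. Hence, for every $m\in\N$, they can be read from the integrals of $z^m$ over the $\varepsilon$-neighborhoods of forward and backward orbits.

\section{Prospects}\label{six}

For an infinite set $E$, the map $\Phi_E$ is injective, and its projections to finitely many factors are surjective. We have not characterized its image. The proof of Theorem~\ref{rigid} gives necessary conditions: the moments of a germ have representatives which converge on a common disc, and which obey the asymptotic law \eqref{root}. It would be interesting to complete these conditions to sufficient ones.

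\section{Appendix}\label{seven}

\begin{proof}[Proof of Proposition~\ref{horn}]
Let $\Psi$ be the Fatou coordinate of the attracting petal containing $W_j$. For $|\re w|<2$ and $\im w>R_0$, put $\zeta_j(w)=\Psi^{-1}(s_jw)$. Since $\Psi\sim u$, this point lies in $W_j$ if $R_0$ is large. It therefore belongs to an attracting and to a repelling petal, and all its iterates are defined. We extend $\zeta_j$ to $\HH_{R_0}$ by
\[
\zeta_j(w+s_jn)=f^{\circ n}(\zeta_j(w)),\qquad n\in\Z.
\]
By the Abel equation, the definitions agree on overlaps. This gives (1) and (4) and, together with \eqref{fatou}, also (3).

For $z\in W_j$ and $n\in\Z$, we have $|u(f^{\circ n}(z))-u(z)-n|\leq|n|/10$, provided $\Lambda$ is large. Since $|\im u|>|\re u|$ on $W_j$, we also have $|u(z)+n|\geq(|u(z)|+|n|)/3$. So $|u(f^{\circ n}(z))|\asymp|u(z)|+|n|$, which gives (2).

Suppose that $\zeta_i(w)=\zeta_j(w')$. For large $n$, the $n$-th iterate of this point lies in the attracting petals containing $W_i$ and $W_j$, so these petals coincide. Applying $\Psi$, we get $s_iw+n=s_jw'+n$. The imaginary parts show that $s_i=s_j$. Hence $i=j$ and $w=w'$.
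\end{proof}

\begin{proof}[Proof of Proposition~\ref{caso}]
We use induction on $N$, the case $N=1$ being trivial. Suppose that the determinant for $u_1,\dots,u_{N-1}$ is nonzero and that the determinant for $u_1,\dots,u_N$ vanishes identically. Then there are meromorphic germs $c_l$ with
\[
u_N\circ h^{\circ n}=\sum_{l<N}c_l\cdot(u_l\circ h^{\circ n}),\qquad0\leq n\leq N-1.
\]
We compose the equations for $n\leq N-2$ with $h$, and subtract the equations for $n\geq1$. This gives
\[
\sum_{l<N}(c_l\circ h-c_l)\cdot(u_l\circ h^{\circ n})=0,\qquad1\leq n\leq N-1.
\]
The determinant of this system is the determinant for $u_1,\dots,u_{N-1}$ composed with $h$. So $c_l\circ h=c_l$. Each $c_l$ is then constant along an orbit accumulating at $0$, and is therefore constant. The equation for $n=0$ contradicts the linear independence of $u_1,\dots,u_N$.
\end{proof}

\end{document}
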